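\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm0}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Hamiltonian stability and the Weyl group]
{The Weyl group and the Hamiltonian stability of homogeneous Gauss images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Ohnita determined which homogeneous isoparametric hypersurfaces of
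$S^{n+1}(1)$ have a Hamiltonian stable Gauss image in the complex
hyperquadric. We give a short proof of their theorem, including the strict
stability in type EIII. Functions on the Gauss image split into odd and even
parts under the Weyl group. The odd part is controlled by Wirtinger's
inequality, and the even part by a trace over a space of dimension two or
three. No branching law is used. The proof also shows that, outside type
EIII, the first eigenvalue is $\min\{n,g(m_1+1)\}$.
\end{abstract}

\maketitle

\section*{Introduction}

A compact minimal Lagrangian submanifold of a K\"ahler manifold is
\emph{Hamiltonian stable} if the second variation of its volume is
nonnegative under Hamiltonian deformations. It is \emph{strictly Hamiltonian
stable} if, in addition, every null direction comes from a holomorphic
Killing field. Oh (\cite{Oh}) showed that, in an Einstein-K\"ahler manifold,
stability means that the first positive eigenvalue $\lambda_1$ of the
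submanifold is at least the Einstein constant.

Isoparametric hypersurfaces supply many examples. Let
$N^n\subset S^{n+1}(1)$ be a compact connected isoparametric hypersurface
with $g\in\{1,2,3,4,6\}$ distinct principal curvatures and multiplicities
$m_1\le m_2$. Here $m_1=m_2$ if $g$ is odd, and $n=g(m_1+m_2)/2$. By Palmer
(\cite{Palmer}), its Gauss image $L=\mathcal G(N)$ is minimal Lagrangian in
the complex hyperquadric $Q_n(\C)$. By Hsiang-Lawson (\cite{HL}) and
Takagi-Takahashi (\cite{TT}), the homogeneous $N$ are the principal orbits of
the isotropy representations of compact symmetric pairs $(U,K)$ of rank $2$.

Our purpose is to give a simple proof of the following theorem of Ma and
Ohnita (\cite{MO1} for $g\le3$, \cite{MO2} for $g=4,6$).

\begin{thm0}
Let $N$ be homogeneous. If $(U,K)\ne(E_6,U(1)\cdot Spin(10))$, then $L$ fails
to be Hamiltonian stable exactly when $m_2-m_1\ge3$. For the pair
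$(E_6,U(1)\cdot Spin(10))$, which is of type $\mathrm{EIII}$ and has
$(m_1,m_2)=(6,9)$, $L$ is strictly Hamiltonian stable.
\end{thm0}

Outside type EIII we shall prove the more precise formula
\begin{equation}\tag{$*$}\label{main}
\lambda_1(L)=\min\{n,\ g(m_1+1)\}.
\end{equation}
It implies the first assertion, since $g(m_1+1)<n$ if and only if
$m_2-m_1\ge3$.

The proof in \cite{MO1,MO2}, the only earlier one known to us, goes through
the pairs $(U,K)$ one at a time. For $g=4,6$ it lists the small eigenvalues
on the covering $N\to L$, mostly by branching laws, and tests each
representation against an explicit generator of the deck group. We use
instead the reflections of the Weyl group, which act on $L$ as a single
involution. Odd eigenfunctions have eigenvalue at least $n$ by Wirtinger's
inequality. To an even eigenfunction we apply the partial Laplacians of the
roots of one length, and obtain two or three functions permuted by the Weyl
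group. If they are equal, the eigenvalue is at least $g(m_1+1)$. Otherwise
they are independent, and a trace over their span leads to the bound $n$.
Highest weights enter only for $(G_2\times G_2,G_2)$ and EIII, through the
first few Casimir eigenvalues of $G_2$ and $SO(10)$.

The expression of the Laplacian by restricted roots and the chain of
subalgebras in Lemma \ref{commute} are due to Ma and Ohnita. So are the
eigenvalues in Lemma \ref{grass} and the three modules in Section
\ref{EIII}. We derive all of these again. The commutation in Lemma
\ref{commute} is an instance of that of vertical and horizontal Laplacians
(\cite{BB}). Laplacians along the curvature foliations appear in Solomon's
work on cubic isoparametric hypersurfaces (\cite{Solomon}). Ge and Yang
(\cite{GY}) recently estimated the Dirac operator of $N$ by summing
inequalities over curvature spheres, using antiperiodicity on curvature
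circles. The Weyl group action on vectors fixed by the centralizer of a Cartan
subspace is a familiar tool in representation theory (see e.g.\ \cite{Oda}).
Ma and Ohnita also compute the nullity in the stable cases other than EIII.
That is not part of the theorem above, and we do not revisit it.

Section \ref{prelim} collects the standard facts we use and settles $g=1,2$.
Section \ref{method} develops the estimates. Sections \ref{g36} and \ref{g4}
prove \eqref{main} for $g=3,6$ and for $g=4$, and Section \ref{EIII} treats
type EIII.

\section{Hamiltonian stability and Gauss images}\label{prelim}

\subsection{The second variation}
We regard $Q_n(\C)$ as the set of unit bivectors $x\wedge y$ in
$\bigwedge^2\R^{n+2}$. The induced metric is Einstein-K\"ahler with Einstein
constant $n$. The Gauss map sends a point $x\in N$ with unit normal $y$ to
$x\wedge y$. Let $\Delta\ge0$ be the Laplacian of $L$. By \cite{Oh}, the
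second variation in the Hamiltonian direction $J\nabla f$ is
\[
\int_L\bigl((\Delta f)^2-n|df|^2\bigr).
\]
So $L$ is Hamiltonian stable if and only if $\lambda_1\ge n$, and the null
directions are given by the eigenfunctions with eigenvalue $n$. Since
$Q_n(\C)$ is an adjoint orbit of $SO(n+2)$, the linear functions on
$\bigwedge^2\R^{n+2}$ are Hamiltonians of holomorphic Killing fields. Hence a
stable $L$ is strictly stable if every eigenfunction with eigenvalue $n$ is
the restriction of a linear function.

\subsection{The cases $g=1,2$}\label{g12}
If $g=1$, then $L=\{x\wedge y\mid y\perp x,\ |y|=1\}$ for a fixed unit vector
$x$. This is a unit sphere, so $\lambda_1=n$. If $g=2$, then $L$ consists of
the $x\wedge y$ with $x\in S^{m_1}(1)$ and $y\in S^{m_2}(1)$ in orthogonal
subspaces. Thus $L=(S^{m_1}(1)\times S^{m_2}(1))/\{\pm1\}$, with eigenvalues
\[
a(a+m_1-1)+b(b+m_2-1)\qquad(a,b\in\Z_{\ge0},\ a+b\text{ even}).
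\]
The least positive one occurs at $(a,b)=(1,1)$ or $(2,0)$. This proves
\eqref{main} for $g\le2$.

\subsection{Restricted roots}
From now on $g\ge3$. The facts below are standard (\cite{Helgason},
\cite{TT}). Take $K$ connected, let $\mathfrak u=\fk+\fp$ be the canonical
decomposition, and identify $\fp$ with $\R^{n+2}$ by a multiple of the Killing
form. We write $kx$ for $\Ad(k)x$. Fix a maximal abelian plane
$\fa\subset\fp$, with restricted root system $\Sigma\subset\fa$, scaled so
that \emph{the shortest roots have length $1$}. There are orthogonal
decompositions
\[
\fk=\fk_0+\sum_{\alpha\in\Sigma^+}\fk_\alpha,\qquad
\fp=\fa+\sum_{\alpha\in\Sigma^+}\fp_\alpha,
\]
where $(\ad H)^2=-\langle\alpha,H\rangle^2$ on $\fk_\alpha+\fp_\alpha$ for
$H\in\fa$, and
$[\fk_\alpha,\fk_\beta]\subset\fk_{\alpha+\beta}+\fk_{\alpha-\beta}$. Put
$m(\alpha)=\dim\fk_\alpha=\dim\fp_\alpha$, so that
$\sum_{\alpha\in\Sigma^+}m(\alpha)=n$. The roots lie on $g$ lines $\ell$, and
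the numbers $m_\ell=\sum_{\alpha\in\Sigma^+\cap\ell}m(\alpha)$ are alternately
$m_1$ and $m_2$. The complete list is as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
g&\Sigma&U/K&\text{multiplicities}\\ \hline
3&A_2&\text{four spaces}&m_1=m_2=1,2,4,8\\ \hline
6&G_2&G_2/SO(4)&1,\ 1\\
 & &(G_2\times G_2)/G_2&2,\ 2\\ \hline
4&B_2\text{ or }BC_2&(SO(5)\times SO(5))/SO(5)&2,\ 2\\
 & &SO(10)/U(5)&4,\ 5\\
 & &E_6/(U(1)\cdot Spin(10))&6,\ 9\\
 & &Gr_2(\F^{b+2})&\delta,\ \delta(b-1)-1\\ \hline
\end{array}
\]
In the last row $\F=\R,\C,\mathbf H$, $\delta=\dim_\R\F$ and $b\ge2$. For
$\F=\R$ the planes are oriented and $b\ge3$.

Let $K_0$ and $K_\fa$ be the centralizer and the normalizer of $\fa$ in $K$.
The Weyl group $W=K_\fa/K_0$ is dihedral of order $2g$, generated by the root
reflections $\sigma_\alpha$. The hypersurface $N\cong K/K_0$ is the orbit of a
regular unit vector of $\fa$, at which its normal plane in $\fp$ is $\fa$.
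Hence $L$ is the $K$-orbit of the oriented plane $\fa$. It is the quotient of
$K/K_0$ by the rotation subgroup of $W$, acting on the right.

Let $\alpha\in\Sigma^+$, and let $\nu,\xi$ be an orthonormal basis of $\fa$
with $\nu\in\R\alpha$. The map $X\mapsto[X,\nu]$ from $\fk_\alpha$ to
$\fp_\alpha$ multiplies lengths by $|\alpha|$. For $X\in\fk_\alpha$ of length
$1/|\alpha|$ we have $[X,\xi]=0$ and $[X,[X,\nu]]=-\nu$, so
\begin{equation}\label{rot}
\exp(tX)\xi=\xi,\qquad \exp(tX)\nu=\cos t\;\nu+\sin t\;[X,\nu].
\end{equation}
In particular $\exp(\pi X)$ represents $\sigma_\alpha$.

\section{The method of eigenvalue estimates}\label{method}

\subsection{Partial Laplacians}
We view real functions on $L$ and on $K/K_0$ as functions on $K$, with the
$L^2$ inner product $(\ ,\ )$. Elements of $\fk$ act as left-invariant vector
fields and are skew-symmetric. The group $W$ acts orthogonally on
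$C^\infty(K/K_0)$ by right translation.

Choose an orthogonal basis $\{X_{\alpha,i}\}$ of each $\fk_\alpha$ with
$|X_{\alpha,i}|=1/|\alpha|$. By \eqref{rot}, these $n$ vectors give an
orthonormal basis of the tangent space of $L$ at $\fa$. Therefore
\[
\Delta=\sum_{\alpha\in\Sigma^+}\Delta_\alpha,\qquad\text{where}\quad
\Delta_\alpha=\Delta_{-\alpha}=-\sum_iX_{\alpha,i}^2 .
\]
Each $\Delta_\alpha$ is symmetric, nonnegative and independent of the basis.
Hence it preserves $C^\infty(K/K_0)$, and
$w\Delta_\alpha w^{-1}=\Delta_{w\alpha}$ for $w\in W$. For a root line $\ell$
put $\Delta_\ell=\sum_{\alpha\in\Sigma^+\cap\ell}\Delta_\alpha$.

\begin{lem}\label{basic}
Let $\alpha\in\Sigma^+$, $\ell=\R\alpha$ and $h\in C^\infty(K/K_0)$.
\begin{enumerate}
\item If $\sigma_\alpha h=-h$, then $(\Delta_\alpha h,h)\ge m(\alpha)\|h\|^2$.
Equality holds if and only if $X_{\alpha,i}^2h=-h$ for all $i$.
\item If $\sigma_\alpha h=h$, then $u=\Delta_\alpha h$ satisfies
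$(\Delta_\ell u,u)\ge2(m_\ell+1)\|u\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X=X_{\alpha,i}$. The function $t\mapsto h(k\exp tX)$ changes sign
under $t\mapsto t+\pi$, so it is $2\pi$-periodic with mean zero. Wirtinger's
inequality, integrated over $k\in K$, gives $\|Xh\|\ge\|h\|$, with equality if
and only if $X^2h=-h$. Now sum over $i$.

(2) Take $\nu,\xi$ as in \eqref{rot} and let $K_\ell$ be the stabilizer of
$\xi$ in $K$. It preserves the centralizer of $\xi$ in $\fp$, and hence the
unit sphere $S_\ell$ of $\ell+\sum_{\beta\in\Sigma^+\cap\ell}\fp_\beta$, which
has dimension $m_\ell$. By \eqref{rot}, the curves $\exp(tX_{\beta,i})\nu$ with
$\beta\in\Sigma^+\cap\ell$ are great circles whose initial velocities form an
orthonormal basis of $T_\nu S_\ell$. So the orbit $K_\ell\nu$ is open and
closed, and $K_\ell/K_0=S_\ell$. Under the identifications
$kaK_0\mapsto a\nu$ ($a\in K_\ell$), the operator $\Delta_\ell$ acts on each
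fiber of $K/K_0\to K/K_\ell$ as the Laplacian of $S_\ell$, and $\sigma_\alpha$
acts as the antipodal map. These fibers are the curvature spheres of $N$.

On each fiber $u$ is antipodally invariant. It also has mean zero there, being
a sum of derivatives along the Lie algebra of $K_\ell$. So it involves only
spherical harmonics of degree at least $2$, whose eigenvalues are at least
$2(m_\ell+1)$. Integrate over $K/K_\ell$.
\end{proof}

\subsection{Odd eigenfunctions}
The rotations in $W$ act trivially on $C^\infty(L)$, so all the reflections
act on it as one involution. This involution commutes with $\Delta$. Thus each
eigenspace is the sum of an \emph{even} part, fixed by $W$, and an \emph{odd}
part, on which every $\sigma_\alpha$ acts as $-1$.

\begin{pro}\label{odd}
An odd eigenfunction $f$ has eigenvalue at least $n$, with equality if and only
if $X_{\alpha,i}^2f=-f$ for all $\alpha,i$. The restrictions of linear functions
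on $\bigwedge^2\fp$ are odd and have eigenvalue $n$. In particular
$\lambda_1\le n$.
\end{pro}

\begin{proof}
The first statement is Lemma \ref{basic} (1), summed over $\alpha$. The second
follows from \eqref{rot}, since the oriented plane $\fa$ is
$\pm\,\xi\wedge\nu$.
\end{proof}

\subsection{Even eigenfunctions}\label{even}
The set of squared root lengths is $\{1\}$, $\{1,3\}$, $\{1,2\}$ or
$\{1,2,4\}$, for $\Sigma=A_2$, $G_2$, $B_2$ or $BC_2$. For $r,s$ in this set,
define operators on $C^\infty(K/K_0)$ by
\[
\Sigma_s^+=\{\alpha\in\Sigma^+\mid|\alpha|^2=s\},\qquad
T_s=\sum_{\alpha\in\Sigma_s^+}\Delta_\alpha,\qquad
C_r=\sum_{s\ge r}sT_s .
\]
They commute with $W$. We have $\Delta=\sum_sT_s$, and $C_1$ is the Casimir
operator of $\fk$.

\begin{lem}\label{commute}
If $\gamma\in\Sigma_r^+$, then $\Delta_\gamma$ commutes with $C_r$ and with
every $T_s$, $s<r$. In particular the $T_s$ commute with each other.
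\end{lem}

\begin{proof}
In each of the four root systems, the roots with $|\alpha|^2\ge s$ form a
closed subsystem. So $\fk_0+\sum_{|\alpha|^2\ge s}\fk_\alpha$ is a subalgebra,
and its Casimir operator acts on $C^\infty(K/K_0)$ as $C_s$. For $s\le r$ this
subalgebra contains $\fk_\gamma$, so $C_s$ commutes with $\Delta_\gamma$. For
$s<r$ we have $sT_s=C_s-C_{s'}$, where $s'\le r$ is the next squared length.
\end{proof}

Let $\lambda>0$ be the eigenvalue of an even eigenfunction. By Lemma
\ref{commute} we may choose this eigenfunction $f$ so that
\[
T_sf=\tau_sf\ \text{ for all }s,\qquad \tau_s\ge0,\qquad\lambda=\sum_s\tau_s .
\]
Let $r$ be the \emph{largest} $s$ with $\tau_s>0$. Put
\[
u_\gamma=\Delta_\gamma f\quad(\gamma\in\Sigma_r^+),\qquad
E=\operatorname{span}\{u_\gamma\}\subset C^\infty(K/K_0).
\]
Let $m\in\{m_1,m_2\}$ be the common value of $m_{\R\gamma}$ for
$\gamma\in\Sigma_r^+$, and let $d$ be the number of these roots. Thus $d=3$ for
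$g=3,6$, and $d=2$ for $g=4$. We keep this notation for the rest of the paper.

For an operator $A$, not necessarily preserving $E$, write
$\tr A=\sum_j(Ah_j,h_j)$, where $\{h_j\}$ is any orthonormal basis of $E$. If
$A\ge0$, the same sum over any orthonormal family in $E$ is a lower bound for
$\tr A$.

\begin{pro}\label{alt}
One of the following holds.
\begin{itemize}
\item[(A)] The $u_\gamma$ are all equal, and
\[
\lambda\|f\|^2\ \ge\sum_{\gamma\in\Sigma_r^+}(\Delta_{\R\gamma}f,f)
\ \ge\ g(m+1)\|f\|^2 .
\]
\item[(B)] The $u_\gamma$ form a basis of $E$. On $E$ we have $C_r=r\tau_r$,
and $T_s=\tau_s$ for $s<r$. Consequently
\begin{equation}\label{trace}
d\,\lambda=\sum_{s<r}\tr T_s+\sum_{s\ge r}\frac sr\,\tr T_s .
\end{equation}
\end{itemize}
\end{pro}

\begin{proof}
The group $W$ permutes the $d$ lines $\R\gamma$ as the full symmetric group,
and it permutes the $u_\gamma$ accordingly because it fixes $f$. So the linear
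relations among the $u_\gamma$ form a submodule of the permutation module
$\R^d$. This submodule does not contain $(1,\dots,1)$, since
$\sum u_\gamma=\tau_rf\ne0$. Hence it is either the hyperplane of vectors with
sum zero, or $\{0\}$.

In the first case $f$ is a multiple of each $u_\gamma$, and (A) follows from
Lemma \ref{basic} (2) and $2d\ge g$. In the second case (B) follows from Lemma
\ref{commute}, because $C_rf=r\tau_rf$ by the choice of $r$.
\end{proof}

\section{The cases $g=3$ and $g=6$}\label{g36}

Here every root has multiplicity $m$, and $n=gm$. We show that $\lambda\ge n$.
This is clear in case (A), so assume (B).

Each reflection $\sigma_\alpha$ interchanges two of the three $u_\gamma$. Their
difference $h_\alpha\in E$ is nonzero and satisfies
$\sigma_\alpha h_\alpha=-h_\alpha$. If $\alpha\in\Sigma_r^+$, then $u_\alpha$ is
fixed by $\sigma_\alpha$, and so is orthogonal to $h_\alpha$. Lemma \ref{basic}
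gives $\tr\Delta_\alpha\ge m$ for all $\alpha$, and
$\tr\Delta_\alpha\ge m+2(m+1)$ for $\alpha\in\Sigma_r^+$. Thus
\[
\tfrac13\tr T_r\ge3m+2,\qquad\tfrac13\tr T_s\ge m\quad(s\ne r).
\]
If $g=3$, then \eqref{trace} gives $\lambda\ge3m+2=n+2$. If $g=6$ and $r=1$, it
gives $\lambda\ge(3m+2)+3m=n+2$.

Suppose that $g=6$ and $r=3$. Then $T_3=\tau_3$ and $T_1=\tau_1$ on $E$. All the
$h_\alpha$ lie in the plane $E\cap f^\perp$. Taking the trace of $T_3$ over $E$
and that of $T_1$ over this plane, we get
\[
\tau_3\ge3m+2,\qquad 2\tau_1\ge3m .
\]
For $m=1$ this yields $\lambda>6=n$. For $m=2$ it yields $\tau_3\ge8$ and
$\tau_1\ge3$. If we had $\lambda<12$, then $\tau_3<9$, and the eigenvalue
$\tau_1+3\tau_3=\lambda+2\tau_3$ of the Casimir operator $C_1$ would lie in
$[27,30)$. Now $\fk$ is the diagonal in $\mathfrak g_2\oplus\mathfrak g_2$. The
isometry $(H,-H)\mapsto(H,H)$ carries $\Sigma$ to the root system of $\fk$,
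whose short roots therefore have length $1$. On the module whose highest weight
$\Lambda$ has fundamental coordinates $a,b\in\Z_{\ge0}$, the Casimir eigenvalue
is
\[
\langle\Lambda,\Lambda+2\rho\rangle=a^2+3ab+3b^2+5a+9b .
\]
Its values below $30$ are $0,6,12,14,21,24$. Hence $\lambda\ge12=n$.

Together with Proposition \ref{odd}, this proves

\begin{thm}\label{thm36}
If $g=3$ or $6$, then $\lambda_1=n$. Thus \eqref{main} holds and $L$ is
Hamiltonian stable.
\end{thm}

\section{The case $g=4$}\label{g4}

\subsection{The lower bound}

\begin{lem}\label{four}
If $g=4$, then $\lambda\ge n+2$ in case \textup{(B)}.
\end{lem}

\begin{proof}
Write $\Sigma_r^+=\{\gamma,\gamma'\}$. The lines $\ell=\R\gamma$ and
$\ell'=\R\gamma'$ are perpendicular, and the other two root lines bisect them.
Each $\Sigma_s^+$ lies either on $\ell\cup\ell'$ or on the bisectors.

The $T_s$ of the first kind add up to $\Delta_\ell+\Delta_{\ell'}$. By Lemma
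\ref{basic} (2), applied to $u_\gamma$ and $u_{\gamma'}$, they contribute at
least $4(m+1)$ to the right side of \eqref{trace}.

Let $s$ be of the second kind, and put $n_s=\sum_{\alpha\in\Sigma_s^+}m(\alpha)$.
For $\alpha\in\Sigma_s^+$, the reflection $\sigma_\alpha$ changes the sign of
$h=u_\gamma-u_{\gamma'}\ne0$. So $(T_sh,h)\ge n_s\|h\|^2$ by Lemma \ref{basic}
(1). If $s<r$, then $T_s$ is a scalar on $E$, and $\tr T_s\ge2n_s$. If $s>r$,
then $\tr T_s\ge n_s$ and $s/r\ge2$. Either way, $T_s$ contributes at least
$2n_s$ to \eqref{trace}. These $n_s$ add up to $n-2m$, so
\[
2\lambda\ge4(m+1)+2(n-2m)=2n+4.\qedhere
\]
\end{proof}

By Propositions \ref{odd} and \ref{alt} and Lemma \ref{four},
\begin{equation}\label{bounds}
\min\{n,\ 4(m_1+1)\}\le\lambda_1\le n .
\end{equation}

\subsection{An eigenfunction for the Grassmannians}

\begin{lem}\label{grass}
If $U/K=Gr_2(\F^{b+2})$, then $4(\delta+1)$ is an eigenvalue of $L$.
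\end{lem}

\begin{proof}
Here $\fp$ is the space of $b\times2$ matrices over $\F$, and $k=(A,B)\in K$
acts by $x\mapsto BxA^{-1}$, with $A,B$ unitary over $\F$. The plane $\fa$ has
the diagonal matrix units $e_1,e_2$ as an orthonormal basis. The root lines are
$\R e_1$, $\R e_2$ and $\R e_\pm$, where $e_\pm=(e_1\pm e_2)/\sqrt2$. The last
two have multiplicity $\delta$.

Let $P\cong\R^{\delta+1}$ be the Euclidean space of trace-free Hermitian
$2\times2$ matrices over $\F$. Let $\mu(x,y)\in P$ be the trace-free part of
$x^*y+y^*x$, and define
\[
F(k)=A\begin{pmatrix}1&0\\0&-1\end{pmatrix}A^{-1}
=\mu(ke_1,ke_1)=-\mu(ke_2,ke_2)=\mu(ke_+,ke_-).
\]
Then $F:K/K_0\to P$ has constant nonzero length. Since $W$ permutes
$\pm e_1,\pm e_2$, it changes $F$ only by signs.

Consider $F$ on the fibers $S_\ell$ in the proof of Lemma \ref{basic}. For
$\ell=\R e_1$ the vector $ke_2$ is constant on each fiber, so $F$ is constant
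there. The same holds for $\R e_2$. For $\ell=\R e_\pm$ the vector $ke_\mp$ is
constant on each fiber, so $F$ is the restriction to $S_\ell$ of a linear map
$\R^{\delta+1}\to P$. As $|F|$ is constant, this map is a similarity.

Let $\phi\ne0$ be a harmonic quadratic form on $P$. Then $\phi\circ F$ is
$W$-invariant, so it is a function on $L$. It is constant on the fibers of two
root lines, and a nonzero spherical harmonic of degree $2$ on the fibers of the
other two. Its eigenvalue is therefore $2\cdot2(\delta+1)$.
\end{proof}

If $m_2-m_1\le2$, then $4(m_1+1)\ge n$, and \eqref{bounds} gives $\lambda_1=n$.
If $m_2-m_1\ge3$ and the type is not EIII, then the table in Section
\ref{prelim} shows that $U/K$ is a Grassmannian with $m_1=\delta$. Then
\eqref{bounds} and Lemma \ref{grass} give $\lambda_1=4(m_1+1)<n$. We have proved

\begin{thm}\label{thm4}
If $g=4$ and $(U,K)$ is not of type $\mathrm{EIII}$, then \eqref{main} holds.
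Thus $L$ is Hamiltonian stable if and only if $m_2-m_1\le2$.
\end{thm}

\section{The case $(U,K)=(E_6,U(1)\cdot Spin(10))$}\label{EIII}

Here $n=30$ and $\Sigma=BC_2$. The roots of squared length $1,2,4$ have
multiplicities $8,6,1$ respectively (\cite{Helgason}).

\subsection{Roots and Casimir eigenvalues}
Let $\ft$ be a Cartan subalgebra of $\fk=\R\oplus\mathfrak{so}(10)$, identified
with its dual. Write weights as $(q;p)=(q;p_1,\dots,p_5)$, where $q$ is the
central coordinate and $p=\sum p_iy_i$ in the usual basis for
$\mathfrak{so}(10)$. The roots of $E_6$ are the roots $(0;\pm y_i\pm y_j)$ of
$\fk$ and the weights $\pm(1;\pm\frac12,\dots,\pm\frac12)$ of $\fp^\C$, with an
even number of minus signs inside the parentheses. They all have the same
length, so $|(q;p)|^2$ is proportional to $\frac34q^2+\sum p_i^2$. The roots
\[
\beta_1=(1;\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12),\qquad
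\beta_2=(1;\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12)
\]
are orthogonal, and orthogonal roots of $E_6$ define commuting copies of
$\mathfrak{su}(2)$. Let $e_i\in\fp$ be a unit vector in the copy belonging to
$\beta_i$, and take $\fa=\R e_1+\R e_2$.

For $H\in\fa$ we have
$(\ad H)^2\beta_i=-|\beta_i|^2\langle e_i,H\rangle^2\beta_i$, so $|\beta_i|e_i$ is
a restricted root. It is a longest one, since restricted roots are orthogonal
projections of roots. Hence $|\beta_i|=2$ and $\fk_{2e_i}=\R\beta_i$, and we may
take $X_{2e_i,1}=\beta_i/4$. The algebra $\fk_0$ contains the orthogonal
complement $\ft_0$ of $\beta_1,\beta_2$ in $\ft$. It also contains the
$\mathfrak{su}(4)$ with roots $y_i-y_j$ ($2\le i\ne j\le5$), as these are
orthogonal to $\beta_1$ and $\beta_2$.

Since $|\beta_i|^2=4$, the Casimir eigenvalue of the irreducible $K$-module
with highest weight $(q;p)$, $p_1\ge\dots\ge p_4\ge|p_5|$, is
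\begin{equation}\label{cas}
\tfrac32q^2+2c(p),\qquad c(p)=\sum_{i=1}^5p_i(p_i+10-2i).
\end{equation}
We omit trailing zeros of $p$. The function $c$ increases with each $|p_i|$, and
$c(3)=33$, $c(2,2)=36$, $c(2,1,1)=32$. So the dominant $p\in\Z^5$ with
$c(p)\le30$ are the following.
\begin{equation}\label{list}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccc}
p&0&(1)&(1,1)&(2)&(1,1,1)&(1,1,1,1)&(1,1,1,1,\pm1)&(2,1)\\ \hline
c(p)&0&9&16&20&21&24&25&27
\end{array}
\end{equation}

\subsection{Even eigenfunctions}

\begin{lem}\label{E-even}
Every nonconstant even eigenfunction has eigenvalue greater than $30$.
\end{lem}

\begin{proof}
Use the notation of Section \ref{even} and suppose $\lambda\le30$. By Lemma
\ref{four} we are in case (A), so $4(m+1)\le30$. This forces $m=6$, hence $r=2$,
and (A) gives $\tau_2\ge28$. The Casimir eigenvalue
$\tau_1+2\tau_2=\lambda+\tau_2$ of $f$ therefore lies in $[56,60]$.

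On the other hand $\tau_4=0$, so $f$ is annihilated by $\beta_1$ and $\beta_2$,
as well as by $\ft_0\subset\fk_0$. Thus every module in the Peter-Weyl expansion
of $f$ has the weight zero, and so has $q=0$ and $p\in\Z^5$. Now \eqref{cas}
gives $28\le c(p)\le30$, contrary to \eqref{list}.
\end{proof}

\subsection{Odd eigenfunctions}

\begin{lem}\label{E-odd}
Every odd eigenfunction with eigenvalue $30$ is the restriction of a linear
function on $\bigwedge^2\fp$.
\end{lem}

\begin{proof}
By Proposition \ref{odd} and the Peter-Weyl theorem, the complexified space of
these eigenfunctions is the $K$-module $\mathcal N=\bigoplus_VV^*\otimes V^\circ$.
Here $V$ runs over the irreducible $K$-modules, and $V^\circ$ is the space of
$K_0$-fixed $v\in V$ with $X_{\alpha,i}^2v=-v$ and $\sigma_\alpha v=-v$ for all
$\alpha,i$.

Let $0\ne v\in V^\circ$. The Casimir eigenvalue of $V$ is then
$\sum_{\alpha\in\Sigma^+}m(\alpha)|\alpha|^2=48$. Since $\ft_0v=0$ and
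$(\beta_i/4)^2v=-v$, the weights occurring in $v$ are among
\[
\pm(\beta_1+\beta_2)=\pm(2;1,0,0,0,0),\qquad
\pm(\beta_1-\beta_2)=\pm(0;0,1,1,1,1).
\]
So $q\in\{0,\pm2\}$ and $p\in\Z^5$. By \eqref{cas} and \eqref{list}, either
$q=\pm2$ and $V=\bigwedge^3\C^{10}$, or $q=0$ and $V=\bigwedge^4\C^{10}$. We
claim that $\dim V^\circ\le1$ in each case. Let $z_{\pm j}\in\C^{10}$ be a
vector of weight $\pm y_j$.

Suppose that $q=\pm2$. Then $v$ has $\mathfrak{so}(10)$-weight $\pm y_1$, so
$v=z_{\pm1}\wedge\sum_{j=2}^5a_j\,z_j\wedge z_{-j}$. The second factor is an
$\mathfrak{su}(4)$-invariant element of $\C^4\otimes(\C^4)^*$, and is unique up
to scale by Schur's lemma.

Suppose that $q=0$. Then $v=v_++v_-$, where $v_\pm$ is a multiple of
$z_{\pm2}\wedge z_{\pm3}\wedge z_{\pm4}\wedge z_{\pm5}$. Let $k\in K_\fa$
represent the reflection interchanging $e_1$ and $e_2$. Then $\Ad(k)$
interchanges $\R\beta_1$ and $\R\beta_2$. It fixes the common nonzero central
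component of $\beta_1$ and $\beta_2$, so it interchanges these two vectors.
Hence $k$ interchanges the two eigenspaces of $\beta_1-\beta_2$ in $V$ which
contain $v_+$ and $v_-$. From $kv=-v$ we get $v_-=-kv_+$, and the claim follows.

Thus $\mathcal N$ is a sum of at most three irreducible modules, at most one for
each of the central characters $q=2,0,-2$. The restrictions of complex linear
functions, $k\mapsto\phi(k(e_1\wedge e_2))$, form a submodule of $\mathcal N$.
Each $e_i$ is a sum of nonzero root vectors for $\beta_i$ and $-\beta_i$, so
$e_1\wedge e_2$ has nonzero components with $q=2$, $0$ and $-2$. All three
central characters therefore occur in this submodule, which must be the whole of
$\mathcal N$.
\end{proof}

Proposition \ref{odd} and Lemma \ref{E-even} show that $\lambda_1=30$ and that
every first eigenfunction is odd. With Lemma \ref{E-odd} we obtain

\begin{thm}\label{thmE}
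If $(U,K)=(E_6,U(1)\cdot Spin(10))$, then $L\subset Q_{30}(\C)$ is strictly
Hamiltonian stable, with nullity $120+210+120=450$.
\end{thm}

Section \ref{g12} and Theorems \ref{thm36}, \ref{thm4} and \ref{thmE} together
prove the theorem of the Introduction.

\end{document}
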